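\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\Folner}{F\o{}lner}

\title{\textbf{The Finite Sums and Products Problem in the Rationals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct a finite coloring of $\Q$ in which no infinite set is monochromatic together with its pairwise sums and products. This gives a negative answer to the finite sums and products problem in the rationals, and we show that the answer is negative in every countable field of characteristic zero. We also determine in which of these fields every set of positive density contains an affine image of the pairwise configuration. The proof of this last result adapts the progressive measures of Kra, Moreira, Richter and Robertson.
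\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Sums and products of an infinite set}

Hindman's theorem~\cite{H74} of 1974 says that every finite coloring of $\N$ admits an infinite set $B$ for which $\FS(B)$, the set of all finite sums of distinct elements of $B$, is monochromatic. The same is true of the set $\FP(B)$ of finite products. Hindman later showed that one set $B$ cannot in general serve both purposes~\cite{H80}. In fact~\cite{H84}, some finite coloring of $\N$ has no monochromatic set
\begin{equation}\label{pattern}
B\cup(B\oplus B)\cup(B\odot B)
\end{equation}
with $B$ infinite, where $B\oplus B$ and $B\odot B$ are the sets of sums and of products of two distinct elements of $B$.

The \emph{finite sums and products problem in the rationals} asks whether every finite coloring of $\Q$ admits an infinite set $B$ with $\FS(B)\cup\FP(B)$ monochromatic; see~\cite{BHL,HIL}. There has been evidence on both sides. Bergelson, Hindman and Leader~\cite{BHL} gave a positive answer for measurable colorings of the reals and a negative answer for the dyadic rationals. Following work of Bergelson and Moreira~\cite{BM} and of Bowen and Sabok~\cite{BS}, Alweiss~\cite{Al} proved that arbitrarily large finite sets $B\subset\Q$ with this property always exist. Hindman, Ivan and Leader~\cite{HIL} found a coloring of $\Q$ that excludes all infinite sets $B$ whose denominators involve only finitely many primes. To our knowledge this is the strongest earlier negative result. Our main theorem removes the restriction on the denominators.

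\begin{Theorem}\label{thmQ}
There is a finite coloring of $\Q$ such that $B\cup(B\oplus B)\cup(B\odot B)$ is not monochromatic for any infinite set $B\subset\Q$.
\end{Theorem}

In particular, no nonprincipal ultrafilter on $\Q$ is idempotent for both addition and multiplication. Theorem~\ref{thmQ} is a special case of the following.

\begin{Theorem}\label{thmK}
Every countable field $K$ of characteristic zero has a finite coloring such that $\FS(B)\cup(B\odot B)$ is not monochromatic for any infinite $B\subset K$. If $K$ is a number field, then $\FS(B)$ can be replaced by $B\cup(B\oplus B)$.
\end{Theorem}

Kra, Moreira, Richter and Robertson~\cite{KMRR} proved that, for each $k$, every set of integers with positive upper Banach density has a \emph{shift} containing all sums of at most $k$ distinct elements of an infinite set. For abelian groups see Ackelsberg, Jamneshan and Shalom~\cite{AJS}; for related questions on sums and products see the survey~\cite{Survey} and the answers to several of them by Li and Su~\cite{LS}. In a field the natural replacement for a shift is an affine map, and we determine when it suffices to recover~\eqref{pattern}.

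A \emph{double \Folner{} sequence} in $K$ is a sequence of nonempty finite sets $\Phi_n\subset K$ with $|g\Phi_n\triangle\Phi_n|/|\Phi_n|\to0$ for every invertible affine map $g$. Such sequences exist in every countable field~\cite{BM}. Call $A\subset K$ \emph{large} if $\limsup_n|A\cap\Phi_n|/|\Phi_n|>0$ for one of them.

\begin{Theorem}\label{thmD}
For a countable field $K$ of characteristic zero the following are equivalent.
\begin{enumerate}
\item[(i)] The squares have finite index in $K^\times$.
\item[(ii)] For every large $A\subset K$ there are $d\in K^\times$, $t\in K$ and an infinite set $B\subset K$ with
\[
t+d\cdot\big(B\cup(B\oplus B)\cup(B\odot B)\big)\subset A.
\]
\end{enumerate}
\end{Theorem}

Thus (ii) holds for the algebraic numbers and for the real algebraic numbers, and fails for $\Q$.

Two neighboring questions are not settled here. The proof of Theorem~\ref{thmK} uses countability, so it says nothing about arbitrary colorings of $\R$. We also do not know whether Theorem~\ref{thmQ} remains true when $B$ itself is omitted from~\eqref{pattern}.

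\subsection{Outline of the proofs}

The method of~\cite{KMRR} has two parts. An infinite sumset is encoded as an \Erdos{} progression, which in a group rotation is an arithmetic progression. \Erdos{} progressions are then produced from a \emph{progressive} measure, which gives positive mass to the target set after averaging over the shift.

We phrase the proof of Theorem~\ref{thmK} in the language of the first part. When no shift is available, the arithmetic progression attached to $B$ is $0,z,2z,\dots$, and in suitable groups a finite coloring can tell its terms apart unless $z=0$. In Section~\ref{sec:force} this yields a sequence in $B$ that tends to the identity in a multiplicative compactification, and tends to zero in an additive compactification on which dilations act continuously. In $\C$, the sequence tends to $\infty$ or to $0$.

The first alternative is excluded in Section~\ref{sec:inf} by comparing the two rates of convergence. The second is the main difficulty. In Section~\ref{sec:zero} we give every element of $K$ a finite digit expansion and count certain pairs of consecutive digits. Recording this count modulo $3$ for \emph{all dilates} of a number gives a map to $\F_3^\N$, under which the progression is again arithmetic. One more coloring makes that progression trivial. This determines the count for all dilates of the sequence, and hence for the products, where it has the wrong value.

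Theorem~\ref{thmD} uses the second part of the method. In Sections~\ref{sec:prog}--\ref{sec:pos} we construct a progressive measure that records a number, a sum and a product, and we average it over the affine group.

\section{Translation to \Erdos{} progressions}\label{sec:trans}

Throughout, $K$ is a countable field of characteristic zero, viewed as a subfield of $\C$. We write $\T=\R/\Z$ and $\|\cdot\|$ for the distance to $0$ in $\T$. Every coloring of $K$ below gives $0$ a color of its own.

\begin{Definition}[cf.~{\cite[Definition 2.1]{KMRR}}]
Let a countable abelian group $G$ act by homeomorphisms $T^g$ on a compact metric space. Points $x_0,x_1,x_2,\dots$ form an \emph{\Erdos{} progression along} a sequence $(b_n)$ in $G$ if $T^{b_n}x_{m-1}\to x_m$ for every $m\geq1$.
\end{Definition}

Let $\varphi\colon G\to Y$ be any map to a compact metric space, regarded as a point $x_0$ of the shift $Y^G$. By a diagonal argument, every sequence in $G$ has a subsequence $(b_n)$ along which $x_0$ begins an \Erdos{} progression. Evaluating $x_m$ at the identity gives the points
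\begin{equation}\label{iter}
y_m=\lim_{i_1\to\infty}\cdots\lim_{i_m\to\infty}\varphi(b_{i_1}+\dots+b_{i_m}).
\end{equation}
We call $y_1,y_2,\dots$ the \emph{$\varphi$-progression} of the sequence, and we pass to such subsequences without further comment. If $\varphi$ is a homomorphism to a compact abelian group, then $y_m=my_1$. We use both $G=(K,+)$ and $G=K^\times$.

Say that a finite coloring $\gamma$ of $Y$ \emph{separates} $y$ from $y'$ if these points have neighborhoods $V,V'$ with $\gamma(V)\cap\gamma(V')=\emptyset$.

\begin{Lemma}\label{sep}
If $\gamma\circ\varphi$ takes one and the same value on all sums of $m$ and all sums of $m'$ distinct terms of $(b_n)$, then $\gamma$ does not separate $y_m$ from $y_{m'}$.
\end{Lemma}

\begin{proof}
By~\eqref{iter}, every neighborhood of $y_m$ contains a point $\varphi(b_{i_1}+\dots+b_{i_m})$ with $i_1<\dots<i_m$. The same holds for $y_{m'}$.
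\end{proof}

We now fix two homomorphisms. The first is
\[
\theta\colon K^\times\to\T^2,\qquad \theta(x)=\big(\log|x|,\ \sqrt2\log|x|\big)\bmod 1.
\]
Since $\sqrt2$ is irrational, $\theta(x)=0$ exactly when $|x|=1$. For the second, enumerate $K^\times=\{u_1,u_2,\dots\}$, choose a $\Q$-linear map $\lambda\colon K\to\Q$ with $\lambda(1)=1$, and put
\[
\zeta\colon K\to\T^\N,\qquad \zeta(x)=\big(\lambda(u_kx)\bmod1\big)_{k\in\N}.
\]
This map is injective, as one sees by taking $u_k=1/(2x)$. Multiplying $x$ by $u\in K^\times$ permutes the coordinates of $\zeta(x)$, so
\begin{equation}\label{dil}
\zeta(b_n)\to0\quad\Longrightarrow\quad\zeta(ub_n)\to0\ \text{ for every }u\in K^\times.
\end{equation}
For $y$ in $\T^2$ or $\T^\N$ we write $\|y\|=\sum_k2^{-k}\|y_k\|$.

In the next three statements $(b_n)$ denotes a sequence of distinct elements of $K^\times$ and $B$ its set of terms. We let $P(B)$ be the set~\eqref{pattern} if $K$ is a number field, and $\FS(B)\cup(B\odot B)$ otherwise.

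\begin{Theorem}\label{force}
There is a finite coloring of $K$ such that every sequence with $P(B)$ monochromatic has a subsequence along which $\theta(b_n)\to0$, $\zeta(b_n)\to0$, and $|b_n|$ tends to $0$ or to $\infty$.
\end{Theorem}

\begin{Theorem}\label{infty}
There is a finite coloring of $K$ such that $(B\oplus B)\cup(B\odot B)$ is not monochromatic whenever $|b_n|\to\infty$, $\theta(b_n)\to0$ and $\zeta(b_n)\to0$.
\end{Theorem}

\begin{Theorem}\label{zero}
There is a finite coloring of $K$ such that $B\cup(B\oplus B)\cup(B\odot B)$ is not monochromatic whenever $|b_n|\to0$ and $\theta(b_n)\to0$.
\end{Theorem}

\begin{proof}[Proof that Theorems~\ref{force}, \ref{infty} and~\ref{zero} imply Theorem~\ref{thmK}]
Take the common refinement of the three colorings. If $P(B)$ were monochromatic for an infinite set $B$, the subsequence given by Theorem~\ref{force} would contradict Theorem~\ref{infty} or Theorem~\ref{zero}.
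\end{proof}

\section{Constructing colorings that force convergence}\label{sec:force}

\subsection{Four basic examples}

Colorings that distinguish $z$ from $2z$ are a standard tool in partition regularity. We need versions that are stable under small perturbations. Let $\widehat\Z$ denote the profinite completion of $\Z$.

\begin{Lemma}\label{double}
Each of the groups $\C$, $\T$, $\F_3^\N$ and $\widehat\Z$ has a finite coloring that separates $z$ from $2z$ for every $z\neq0$.
\end{Lemma}

\begin{proof}
In each case give $0$ its own color.

In $\C$, color $x$ by $\lfloor2\log_2|x|\rfloor\bmod4$. For some integer $k$, the colors near $z$ lie in $\{k,k+1\}$, and then those near $2z$ lie in $\{k+2,k+3\}$.

In $\T$, color $x$ by $\lfloor2\log_2\|x\|\rfloor\bmod4$ together with the arc $[j/4,(j+1)/4)$ containing $x$. If $\|z\|\leq1/4$, then $\|2z\|=2\|z\|$ and the first component separates. Otherwise $z$ and $2z$ are more than $1/4$ apart and the second component separates.

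In $\F_3^\N$, color $x$ by the value of its first nonzero coordinate. This is locally constant away from $0$ and changes sign under doubling.

For $\widehat\Z$, note that for odd $q>1$ doubling permutes the nonzero residues modulo $q$ without fixed points. So these residues have a $3$-coloring $f_q$ with $f_q(2a)\neq f_q(a)$. Give $x$ two colors. The first is $f_q(x\bmod q)$, where $q$ is the least positive odd integer with $x\not\equiv0\pmod q$. The second is the parity of the $2$-adic valuation of $x$. Use an extra symbol when there is no such $q$ or the valuation is infinite. For $z\neq0$ at least one of the two colors is not the extra symbol. That color is constant near $z$ and near $2z$, with different values.
\end{proof}

\subsection{Proof of Theorem~\ref{force}}

The three conclusions pass to subsequences, so it suffices to find a coloring for each.

\medskip\noindent\emph{The absolute value.} Use the coloring of $\C$ from Lemma~\ref{double}, and let $\varphi$ be the inclusion of $(K,+)$ in the Riemann sphere. If $y_1\in\C\setminus\{0\}$, then $y_2=2y_1$, contradicting Lemma~\ref{sep}. Hence $y_1\in\{0,\infty\}$.

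\medskip\noindent\emph{The map $\theta$.} Apply the coloring of $\T$ to each coordinate of $\theta(x)$. The $\theta$-progression, taken in the group $K^\times$, satisfies $y_2=2y_1$. As $B\cup(B\odot B)$ is monochromatic, Lemma~\ref{sep} gives $y_1=0$.

\medskip\noindent\emph{The map $\zeta$, when $K$ is a number field.} Let $\ell\colon K\to\Q$ be $\Q$-linear. Applying the coloring of $\T$ to $\ell(x)\bmod1$ gives $\|\ell(b_n)\|\to0$ along a subsequence, now because $B\cup(B\oplus B)$ is monochromatic. Let $\varphi(x)\in\Z\subset\widehat\Z$ be an integer nearest to $\ell(x)$. Then $\varphi(b_i+b_j)=\varphi(b_i)+\varphi(b_j)$ for all large $i$ and $j$, so the $\varphi$-progression satisfies $y_2=2y_1$. Applying the coloring of $\widehat\Z$ to $\varphi(x)$ therefore gives $\varphi(b_n)\to0$ in $\widehat\Z$. It follows that
\[
r\ell(b_n)=r\varphi(b_n)+o(1)\to0\pmod 1\qquad\text{for every }r\in\Q.
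\]
Do this for each $\ell$ in a basis of the finite-dimensional space $\operatorname{Hom}_\Q(K,\Q)$. Every map $x\mapsto\lambda(u_kx)$ is a rational combination of these, so $\zeta(b_n)\to0$.

\medskip\noindent\emph{The map $\zeta$, in general.} Here $\FS(B)$ is monochromatic, so the whole progression is available. For $k\in\N$ define $k'$ by $u_{k'}=u_k/2$. Color $y\in\T^\N$ red if $\|y_k\|>1/4$ for some $k$ and the least such $k$ satisfies $y_{k'}\in(0,1/2)$. Color it blue otherwise.

The $\zeta$-progression is $z,2z,3z,\dots$, where $z=\lim\zeta(b_n)$. Suppose that $z\neq0$, and let $k$ be least with $z_k\neq0$. The closure $H$ of $\{mz:m\in\N\}$ is a compact group. Its projection to the $k$-th coordinate is a nontrivial closed subgroup of $\T$, so some $w\in H$ has $\|w_k\|\geq1/3$. Also $w_l=0$ for $l<k$, and $2w_{k'}=w_k$, so that $w_{k'}\notin\{0,1/2\}$. Hence the coloring is constant near $w$ and near $-w$, with different values. Both points lie in $H$, so the coloring separates two terms of the progression. This contradicts Lemma~\ref{sep}. \qed

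\section{Proof of Theorem~\ref{infty}}\label{sec:inf}

The argument is modeled on the comparison of leading and trailing binary digits in Hindman's colorings of $\N$~\cite{H80,H84}. Color $x\in K^\times$ red if $\|\theta(x)\|<\|\zeta(x)\|$, and blue otherwise.

Fix $i$ with $|b_i|>1$ and let $j\to\infty$. Since $\log|b_i+b_j|-\log|b_j|\to0$, we have
\[
\theta(b_i+b_j)\to0,\qquad\zeta(b_i+b_j)\to\zeta(b_i)\neq0.
\]
So $b_i+b_j$ is red for large $j$. On the other hand, using~\eqref{dil},
\[
\theta(b_ib_j)\to\theta(b_i)\neq0,\qquad\zeta(b_ib_j)\to0.
\]
So $b_ib_j$ is blue for large $j$. \qed

\section{Proof of Theorem~\ref{zero}}\label{sec:zero}

\subsection{Finite expansions}

Dyadic rationals have finite binary expansions. The next lemma supplies a substitute for all of $K$. It is a variant of the construction behind Zelenyuk's local isomorphism theorem for countable topological groups; see~\cite{Z}.

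\begin{Lemma}\label{digits}
There is a locally constant map $\delta\colon K^\times\to K^\times$ such that
\begin{equation}\label{close}
|x-\delta(x)|\leq\min\big(|x|/2,\ |x|^2\big)\qquad\text{for all }x\in K^\times,
\end{equation}
and such that iterating $S(x)=x-\delta(x)$ takes every $x\in K^\times$ to $0$ in finitely many steps.
\end{Lemma}

\begin{proof}
By a \emph{disc} we mean a set $\{x\in K:|x-e|<r\}$ with center $e\in K^\times$ that is closed as well as open in $K$, and on which $|x-e|\leq\min(|x|/2,|x|^2)$. Since $K$ is countable, every $e\in K^\times$ is the center of arbitrarily small discs. We choose pairwise disjoint discs, and on each we let $\delta$ be its center.

At stage $n$, let $\Omega$ be the union of the finitely many discs chosen so far. It is closed in $K$ and bounded away from $0$. On $\Omega$ the map $S$ is defined and $|S(x)|\leq|x|/2$. Hence the sequence $u_n,S(u_n),S^2(u_n),\dots$ has a first term $e$ outside $\Omega$. If $e=0$, do nothing. Otherwise add a disc with center $e$ that is disjoint from $\Omega$, so that $S(e)=0$. In either case $u_n$ now lies in a disc, and its orbit reaches $0$.
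\end{proof}

If $x\in K^\times$ and $S^m(x)=0$, the \emph{word} of $x$ is $(d_1,\dots,d_m)$, where $d_k=\delta(S^{k-1}x)$. Thus $x=d_1+\dots+d_m$. We use three properties.
\begin{enumerate}
\item[(W1)] Every digit $d_k$ of $x$ satisfies $0<|d_k|\leq2|x|$.
\item[(W2)] The first digit satisfies $\theta(\delta(y))-\theta(y)\to0$ as $y\to0$.
\item[(W3)] For fixed $x\in K^\times$ and all sufficiently small $y\in K^\times$, the word of $x+y$ is the word of $x$ followed by the word of $y$.
\end{enumerate}
The first two follow from~\eqref{close}. For the third, local constancy of $\delta$ gives $\delta(S^{k-1}x+y)=d_k$ for $1\leq k\leq m$ when $y$ is small. By induction $S^k(x+y)=S^k(x)+y$ for $k\leq m$, and in particular $S^m(x+y)=y$.

\subsection{A progression in $\F_3^\N$}

For $x$ with word $(d_1,\dots,d_m)$ put
\[
\nu(x)=\#\big\{1\leq k<m:\ \|\theta(d_{k+1})\|<|d_k|\big\},
\]
and put $\nu(0)=0$. Counting pairs of consecutive digits is a familiar device; see for example~\cite{DHLL}. The point here is to do it for all dilates at once. Let $\epsilon(u)=1$ if $|u|=1$ and $\epsilon(u)=0$ otherwise, and define
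\[
\varphi\colon K\to\F_3^\N,\qquad\varphi(x)=\big(\nu(u_kx)+\epsilon(u_k)\bmod3\big)_{k\in\N}.
\]

\begin{Lemma}\label{additive}
If $b_n\to0$ and $\theta(b_n)\to0$, then the $\varphi$-progression of $(b_n)$ in the group $(K,+)$ satisfies $y_2=2y_1$.
\end{Lemma}

\begin{proof}
Fix $u\in K^\times$. We claim that for all large $i$, and all $j$ large in terms of $i$,
\begin{equation}\label{nu}
\nu(ub_i+ub_j)=\nu(ub_i)+\nu(ub_j)+\epsilon(u).
\end{equation}
Let $d$ be the last digit of $ub_i$. By (W3), for large $j$ the difference $\nu(ub_i+ub_j)-\nu(ub_i)-\nu(ub_j)$ equals $1$ if
\begin{equation}\label{join}
\|\theta(\delta(ub_j))\|<|d|,
\end{equation}
and equals $0$ otherwise. By (W2) and the hypothesis on $\theta(b_n)$, the left side of~\eqref{join} tends to $\|\theta(u)\|$ as $j\to\infty$.

If $|u|=1$, this limit is $0$, so~\eqref{join} holds for large $j$. If $|u|\neq1$, the limit is positive. By (W1) we then have $|d|\leq2|ub_i|<\|\theta(u)\|$ for large $i$, so~\eqref{join} fails for large $j$. This proves~\eqref{nu}. Adding $\epsilon(u)$ to both sides and taking limits gives $y_2=2y_1$ in the coordinate belonging to $u$.
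\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
Let $\gamma$ be the coloring of $\F_3^\N$ from Lemma~\ref{double}, and color $x\in K^\times$ by
\[
\big(\gamma(\varphi(x)),\ \nu(x)\bmod3\big).
\]
Suppose that $b_n\to0$, that $\theta(b_n)\to0$, and that~\eqref{pattern} is monochromatic. By Lemmas~\ref{additive} and~\ref{sep}, $\varphi(b_n)\to0$ along a subsequence. Along it, for every $u\in K^\times$,
\[
\nu(ub_j)\equiv-\epsilon(u)\pmod3\qquad\text{for all large }j.
\]
Taking $u=1$ gives $\nu(b_j)\equiv2\pmod 3$. Taking for $u$ a term $b_i$ with $|b_i|<1$ gives $\nu(b_ib_j)\equiv0\pmod 3$. So $b_j$ and $b_ib_j$ have different colors for large $j$, a contradiction.
\end{proof}

This completes the proofs of Theorems~\ref{thmQ} and~\ref{thmK}.

\section{Progressive measures for sums and products}\label{sec:prog}

We turn to Theorem~\ref{thmD}. One implication follows Ackelsberg's adaptation~\cite{Ack} of an example of Straus.

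\begin{proof}[Proof that (ii) implies (i) in Theorem~\ref{thmD}]
Suppose that the squares have infinite index. Enumerate the invertible affine maps as $g_1,g_2,\dots$, and choose subgroups $H_n\leq K^\times$ of index $2^{n+2}$ that contain the squares. Along a double \Folner{} sequence $(\Phi_j)$, the set $g_nH_n$ has density $2^{-n-2}$. Deleting finitely many of its elements leaves a set $S_n$ with $|S_n\cap\Phi_j|\leq2^{-n-1}|\Phi_j|$ for all $j$. Then $A=K\setminus\bigcup_nS_n$ is large. Any infinite set $B$ has infinitely many elements in one coset of $H_n$, so $(B\odot B)\cap H_n$ is infinite. Hence $g_n(B\odot B)\not\subset A$ for every $n$.
\end{proof}

From now on assume that the squares have finite index $N$ in $K^\times$, and fix a large set $A$. Let $X$ be the Stone--\v Cech compactification of the discrete set $K$. We identify bounded functions on $K$ with continuous functions on $X$, and subsets of $K$ with clopen subsets of $X$. Affine maps extend to homeomorphisms of $X$. All measures are Radon measures.

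Since $A$ is large, some affinely invariant probability measure gives it positive mass. By the Krein--Milman theorem we can fix an extreme such measure $\mu$ with
\[
\alpha=\mu(A)>0.
\]
The affinely invariant functions in $L^2(\mu)$ are then constant. Finite subsets of $K$ are null, and integration against $\mu$ is an invariant mean on both $(K,+)$ and $K^\times$. If $H$ is a bounded function of $b\in K^\times$, then $\int_CH(b)\dd\mu(b)$ means the integral of its continuous extension, the value at $0$ being irrelevant.

\begin{Definition}[cf.~{\cite[Definition 3.1]{KMRR}}]
Let $C\subset X$ be Borel and $U,V\subset X$ clopen. The triple $(C,U,V)$ is \emph{null} if
\[
\int_C\mu\big(\{x\in C:x+b\in U,\ bx\in V\}\big)\dd\mu(b)=0.
\]
A probability measure $\sigma$ on $X^3$ is \emph{progressive} if its first marginal is $\mu$ and $\sigma(C\times U\times V)=0$ for every null triple.
\end{Definition}

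\begin{Proposition}\label{clique}
If $\sigma$ is progressive and $U$ is clopen with $\sigma(U\times U\times U)>0$, then $U$ contains $B\cup(B\oplus B)\cup(B\odot B)$ for some infinite $B\subset K$.
\end{Proposition}

\begin{proof}
The measure $C\mapsto\sigma(C\times U\times U)$ is at most $\mu$. Let $W$ be the set on which its density is positive. We construct clopen sets $U=U_0\supset U_1\supset\cdots$ with $\mu(U_n\cap W)>0$. For $n=0$ this holds by hypothesis.

Given $U_n$, the set $C=U_n\cap W$ satisfies $\sigma(C\times U\times U)>0$, so $(C,U,U)$ is not null. As $C\subset U_n$, there are infinitely many $b\in U_n\cap K^\times$ for which $\{x\in C:x+b\in U,\ bx\in U\}$ has positive measure. Let $b_{n+1}$ be one that has not been used, and put
\[
U_{n+1}=\{x\in U_n:x+b_{n+1}\in U,\ b_{n+1}x\in U\}.
\]
All the $b_j$ lie in $U$. For $i<j$ we have $b_j\in U_i$, so $b_i+b_j$ and $b_ib_j$ lie in $U$ as well.
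\end{proof}

We recall the standard decomposition of a unitary representation $(V_b)$ of a countable abelian group, which follows from the spectral theorem and Wiener's lemma. The Hilbert space is the orthogonal sum of the eigenspaces and the space of \emph{weakly mixing} vectors $f$, those for which $b\mapsto|\langle V_bf,h\rangle|$ has mean zero for every $h$ and every invariant mean. For every $f$, the mean of $\langle V_bf,h\rangle$ is $\langle Pf,h\rangle$, where $P$ is the projection onto the invariant vectors.

We apply this on $L^2(\mu)$ to $T_bf(x)=f(x+b)$ and $M_bf(x)=f(bx)$. For a character $\psi$ of $(K,+)$ let $f_\psi$ be the component of $f$ with $T_bf_\psi=\psi(b)f_\psi$. For a character $\chi$ of $K^\times$ define $f^\chi$ likewise using $M_b$. Setting $\chi(0)=1$, we regard all characters as continuous functions on $X$. Define
\[
D_+f=\sum_\psi\psi\cdot f_\psi,\qquad D_\times f=\sum_\chi\chi\cdot f^\chi.
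\]
The summands are eigenfunctions with eigenvalues $\psi^2$ and $\chi^2$. The map $\psi\mapsto\psi^2$ is injective because $2K=K$, and $\chi\mapsto\chi^2$ is at most $N$-to-one. Hence
\begin{equation}\label{Dbound}
\|D_+f\|_2\leq\|f\|_2,\qquad\|D_\times f\|_2\leq\sqrt N\,\|f\|_2.
\end{equation}
Moreover $D_+$ commutes with every $M_u$. Indeed, $M_u$ carries the eigenspace of $\psi$ onto that of $M_u\psi$.

The properties that we need from a progressive measure are given by the following two theorems.

\begin{Theorem}\label{exists}
There is a progressive measure $\sigma$ on $X^3$ such that:
\begin{enumerate}
\item[(a)] $\int h(x_1)f(x_2)\dd\sigma=\int h\cdot D_+f\dd\mu$ for all $h,f\in C(X)$;
\item[(b)] $\big|\int f(x_3)\dd\sigma\big|\leq\sqrt N\,\|f\|_2$ for all $f\in C(X)$;
\item[(c)] $\sigma$ is invariant under $(x_1,x_2,x_3)\mapsto(ux_1,ux_2,u^2x_3)$ for all $u\in K^\times$.
\end{enumerate}
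\end{Theorem}

\begin{Theorem}\label{positive}
If a probability measure $\sigma$ satisfies (a), (b) and (c), then there are $d\in K^\times$ and $t\in K$ such that $U=\{x:dx+t\in A\}$ satisfies $\sigma(U\times U\times U)>0$.
\end{Theorem}

\begin{proof}[Proof that Theorems~\ref{exists} and~\ref{positive} imply Theorem~\ref{thmD}]
It remains to show that (i) implies (ii). Apply Proposition~\ref{clique} to the measure $\sigma$ and the set $U$ given by these theorems.
\end{proof}

\section{Proof of Theorem~\ref{exists}}\label{sec:constr}

As in~\cite{KMRR}, the measure is lifted from a structured factor, which here is a compact abelian group. We make it progressive by compactness, dealing with finitely many null triples at a time.

Let $Z$ be the compact abelian group dual to the discrete group of all pairs $(\psi,\chi)$. Evaluation defines a continuous map $z\colon X\to Z$, under which the character $(\psi,\chi)$ pulls back to $\psi\chi$.

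The image of $\mu$ under $z$ is Haar measure. To see this, we check that $\int\psi\chi\dd\mu=0$ for every nontrivial pair. If $\psi=1$, this follows from dilation invariance. If $\psi\neq1$, the functions $M_u\psi$ form an infinite orthonormal family, while $|\int M_u\psi\cdot\chi\dd\mu|$ does not depend on $u$. Bessel's inequality shows that it vanishes.

For a Borel set $C\subset X$, let $\kappa_C\colon Z\to[0,1]$ be the density of the image of $\mu|_C$. Then $\kappa_C(z(x))>0$ for almost every $x\in C$. Fix a net of nonnegative trigonometric polynomials $p$ on $Z$, of integral $1$, such that $p(v)\dd v$ converges weak* to the point mass at $0$. Define measures $\tau_{C,p}$ on $X^3$, of mass at most $1$, by
\[
\int F\dd\tau_{C,p}=\int_C\left(\int_Cp\big(z(b)-z(x)\big)\,F(x,\ x+b,\ bx)\dd\mu(x)\right)\dd\mu(b)
\]
for $F\in C(X^3)$. Let $\tau_C$ be a weak* cluster point of this net.

\begin{Lemma}\label{marg}
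For all $h,f\in C(X)$,
\[
\int h(x_1)f(x_2)\dd\tau_C=\int_Ch\cdot(\kappa_C\circ z)\cdot D_+f\dd\mu,
\]
and the same identity holds with $x_3$ and $D_\times$ in place of $x_2$ and $D_+$.
\end{Lemma}

\begin{proof}
The two proofs are the same, and we give the second. Put $I_p(f)=\int h(x_1)f(x_3)\dd\tau_{C,p}$. Expanding $p$ into finitely many characters $\eta$ gives
\[
I_p(f)=\sum_\eta\widehat p(\eta)\int_C\eta(z(b))\left(\int_C\overline{\eta\circ z}\cdot h\cdot M_bf\dd\mu\right)\dd\mu(b).
\]
This extends $I_p$ to a bounded functional on $L^2(\mu)$ that vanishes on weakly mixing vectors.

Suppose that $f=\sum f^\chi$ is a finite sum of eigenfunctions. Then the integrand is a finite sum of products of a function of $b$ and a function of $x$, so we may integrate in $b$ first. Substituting $z(b)=z(x)+v$, we obtain
\[
I_p(f)=\int_Zp(v)\left(\int_Ch(x)\,\kappa_C(z(x)+v)\,D_\times\Big(\sum_\chi\chi(v)f^\chi\Big)(x)\dd\mu(x)\right)\dd v,
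\]
where $\chi(v)$ is the value at $v$ of the character $(1,\chi)$. The inner integral is continuous in $v$, because translation is continuous in $L^2(Z)$. So $I_p(f)$ converges to the value of the inner integral at $v=0$, which is the asserted limit. By~\eqref{Dbound}, the formula also gives $|I_p(f)|\leq\sqrt N\|h\|_\infty\|f\|_2$. Thus the functionals $I_p$ are bounded uniformly in $p$, and the convergence extends to all $f\in L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exists}]
Let $\mathcal S$ be the compact convex set of probability measures on $X^3$ that have first marginal $\mu$ and satisfy (a) and (b).

Taking $f=1$ in Lemma~\ref{marg} shows that the first marginal of $\tau_C$ is $\one_C\cdot(\kappa_C\circ z)\cdot\mu$. By approximation in $L^2(\mu)$, the lemma therefore holds for all bounded Borel functions $h$. For a finite Borel partition $\mathcal P$ of $X$ put
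\[
\sigma_{\mathcal P}=\sum_{C\in\mathcal P}\frac{1}{\kappa_C(z(x_1))}\,\tau_C.
\]
Its first marginal is $\mu$. Truncating $1/\kappa_C$ and using dominated convergence in Lemma~\ref{marg} gives (a), and also $\int f(x_3)\dd\sigma_{\mathcal P}=\int D_\times f\dd\mu$. By~\eqref{Dbound}, $\sigma_{\mathcal P}\in\mathcal S$.

Let $(C',U,V)$ be a null triple such that $C'$ is a union of cells of $\mathcal P$. If a cell $C$ lies in $C'$, then $(C,U,V)$ is null. Since each $p$ is bounded, $\tau_{C,p}(X\times U\times V)=0$, and since this set is clopen, $\tau_C(X\times U\times V)=0$. If $C$ is disjoint from $C'$, then $\tau_C(C'\times X\times X)=0$. Hence $\sigma_{\mathcal P}(C'\times U\times V)=0$. It follows that for any finitely many null triples, some member of $\mathcal S$ vanishes on all the corresponding product sets.

For each triple, the map $\sigma\mapsto\sigma(C'\times U\times V)$ is continuous on $\mathcal S$, because the first marginal is fixed and $\one_{C'}$ is an $L^1(\mu)$-limit of continuous functions. By compactness, the progressive members of $\mathcal S$ form a nonempty compact convex set.

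This set is preserved by the commuting maps in (c). Indeed, (a) is preserved because $D_+$ commutes with $M_u$, and (b) because $M_{u^2}$ is unitary. Also, by invariance of $\mu$, the triple $(C',U,V)$ is null if and only if $(uC',uU,u^2V)$ is null. The Markov--Kakutani theorem provides a fixed point $\sigma$.
\end{proof}

\section{Proof of Theorem~\ref{positive}}\label{sec:pos}

Let $f=\one_A$ and $f_t=T_tf$, and let $P$ be the projection onto the translation invariant functions. We first treat the additive coordinates. By (a),
\[
a(t):=\int f_t(x_1)f_t(x_2)\dd\sigma=\int f_t\cdot D_+f_t\dd\mu=\sum_\psi\overline{\psi(t)}\int f\cdot\psi\cdot f_\psi\dd\mu.
\]
The series converges absolutely, being dominated by $\sum_\psi\|f_{\psi^2}\|_2\|f_\psi\|_2$. Only $\psi=1$ survives averaging in $t$, so
\begin{equation}\label{a}
\int a(t)\dd\mu(t)=\|Pf\|_2^2\geq\alpha^2.
\end{equation}

Next we show that averaging $f_t$ over dilations makes it nearly constant for most $t$. The computation is in the spirit of Bergelson and Moreira~\cite{BM}. Put $g=f-\alpha$, and for a nonempty finite set $F\subset K^\times$ let
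\[
R_t=\frac1{|F|}\sum_{u\in F}M_uf_t-\alpha=\frac1{|F|}\sum_{u\in F}T_{t/u}M_ug.
\]
For $u\neq u'$, the mean in $t$ of $\langle T_{t/u}M_ug,T_{t/u'}M_{u'}g\rangle$ is $\langle PM_ug,PM_{u'}g\rangle$. Since $P$ commutes with dilations,
\[
\int\|R_t\|_2^2\dd\mu(t)\leq\frac1{|F|}+\Big\|\frac1{|F|}\sum_{u\in F}M_uPg\Big\|_2^2.
\]
Let $F$ run through a \Folner{} sequence in $K^\times$. By the mean ergodic theorem, the last average converges to an affinely invariant function of integral zero, and hence to $0$. We may therefore fix $F$ with
\begin{equation}\label{R}
\sqrt N\int\|R_t\|_2\dd\mu(t)<\alpha^3.
\end{equation}

Applying (b) to the continuous function $|R_t|$ gives, for every $t\in K$,
\[
\frac1{|F|}\sum_{u\in F}\int f_t(x_1)f_t(x_2)f_t(ux_3)\dd\sigma\geq\alpha\,a(t)-\sqrt N\,\|R_t\|_2.
\]
By~\eqref{a} and~\eqref{R}, the right side is positive for some $t\in K$. So the integral on the left is positive for some $u\in F$. Put $d=1/u$. By (c) we may replace $(x_1,x_2,x_3)$ by $(dx_1,dx_2,d^2x_3)$, which gives
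\[
\int f(dx_1+t)\,f(dx_2+t)\,f(dx_3+t)\dd\sigma>0.
\]
This integral is $\sigma(U\times U\times U)$. \qed

\end{document}
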